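\documentclass[onecolumn,amsmath,amssymb,eqsecnum]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\pp{\partial}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Asymptotic stability of ultra-short Lorentzian pulses in cubic nonlinear media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chung and Sch\"afer found that a suitably engineered nonlocal dispersion supports a Lorentzian solitary wave in a cubic medium, and they observed its stability numerically. We prove that this wave is asymptotically stable in their one-way equation: a pulse that is close to it in the energy norm radiates and converges locally to a solitary wave. We prove the same for the full two-way Maxwell equation, below an explicit amplitude, when the sign of the polarization is reversed. With the original sign that equation is linearly ill-posed. The main step is an exact identity in the frequency domain that excludes all internal modes. We also prove orbital stability of the modulated pulses for small and for large carrier frequencies.
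\end{abstract}

\maketitle

\section{Introduction}

Optical pulses can now be compressed to a few cycles of the carrier wave, and structured fibers give considerable control over the dispersion they experience. The spectrum of such a pulse is too broad for the nonlinear Schr\"odinger equation. The short pulse equation \cite{SW} describes this regime for one particular form of the susceptibility. Chung and Sch\"afer \cite{CS} kept the susceptibility general and derived a nonlocal one-way equation. They showed that a parabolic susceptibility turns a Lorentzian profile into an exact solitary wave, and they gave a similar construction for modulated pulses. Their evidence for stability was numerical.

Two questions arise. The first is whether a perturbed pulse stays near the solitary wave (orbital stability). The second is whether the perturbation eventually leaves the pulse (asymptotic stability). The first can be reduced to spectral conditions and a slope condition \cite{GSS}, and positivity of the Fourier transform is a classical tool for the former \cite{Albert}. For the profile equation of \cite{CS}, uniqueness and nondegeneracy of ground states follow from recent work of Su, Zhang and Zhang \cite{SZZ}, who point out that the slope requires a separate analysis.

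The second question is well understood for generalized Korteweg--de Vries (KdV) equations \cite{PW,MM,Martel}. For nonlocal dispersion, the closest results known to us concern one-way equations with quadratic nonlinearity. Kenig and Martel \cite{KM} treated the Benjamin--Ono equation. Abdallah, Darwich and Molinet \cite{ADM} treated fast waves of the Benjamin equation, where the nonlocal term is a small perturbation of KdV. For two-way propagation there are recent theorems on the good Boussinesq equation, whose dispersion is local \cite{MaMu,BCDM}. None of these covers the pulse of \cite{CS}. Its nonlinearity is cubic, and its local and nonlocal dispersions have the same size.

In this paper we prove asymptotic stability of that pulse for one-way and two-way propagation. The nonlinear argument follows the strategy of combining a large-scale virial inequality with Kato smoothing, as in \cite{BCDM,CDM}, and adapts it to nonlocal dispersion and algebraic tails. That strategy needs the absence of eigenvalues embedded in the continuous spectrum, and our main new ingredient is a proof of this property. Martel \cite{Martel} chose a spatial weight that turns the KdV virial of a dual variable into a square. His weight $-Q'/Q$ is not monotone for a Lorentzian $Q$, and we replace it by a first-order operator in the frequency variable.

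Section \ref{model} normalizes the equations and states the main theorem. Section \ref{energy} treats the energy of a perturbation, and section \ref{modes} excludes internal modes. Section \ref{linear} derives a linear radiation estimate, which is used in section \ref{relax} to finish the proof. Modulated pulses are considered in section \ref{modulated}, and section \ref{summary} contains a summary.

\section{Derivation of the normalized wave equation}\label{model}

We start from the one-dimensional Maxwell equation
\[
E_{xx}=\pp_t^2\big[E+s(\chi^{(1)}*E+E^3+kE^2)\big],\qquad
\hat\chi^{(1)}(\omega)=-\frac{\alpha^2}{8}\Big[\frac{\omega^2}{\beta^2}+(3+\nu)\Big(\frac{|\omega|}{\beta}+1\Big)\Big],
\]
with $s=\pm1$ and $\nu=4k/\alpha\ge0$. The medium of \cite{CS} has $s=1$ and $k=0$. We allow $k\neq0$ because a backward wave with nonzero mean produces such a term in the forward equation of \cite{CS}.

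Set $E=\alpha u$ and measure $x,t$ in units of $1/\beta$. We use the distance $z=\alpha^2x/16$ and the retarded time $s(t-x)$, which we call $t$ again. Without any approximation,
\begin{equation}\label{wave}
u_{zt}+\eta u_{zz}=\pp_t^2\big(Au-f(u)\big),\qquad \eta=-s\alpha^2/32,
\end{equation}
where, with $D=-i\pp_t$,
\[
A=D^2+(3+\nu)(|D|+1),\qquad f(u)=8u^3+2\nu u^2 .
\]
The Lorentzian $Q=(1+t^2)^{-1}$ satisfies $D^2Q=8Q^3-6Q^2$ and $(|D|+1)Q=2Q^2$. Hence $AQ=f(Q)$, and $Q$ is an exact solution for every $\eta$.

Setting $\eta=0$ gives the one-way equation of \cite{CS}. For $\eta\neq0$, plane waves $e^{i(\omega t+\lambda z)}$ obey
$2\eta\lambda=\omega\big(-1\pm\sqrt{1+4\eta A(\omega)}\big)$.
If $\eta<0$, which is the case $s=1$, high frequencies grow at a rate proportional to $\omega^2$. The two-way problem is then linearly ill-posed, so the simulations in \cite{CS} can only describe a finite frequency band. The sign $s=-1$ gives the same one-way equation and a well-posed two-way equation. We therefore take $\eta\ge0$ and write (\ref{wave}) as
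\begin{equation}\label{system}
u_z=h_t,\qquad (u+\eta h)_z=\pp_t\big(Au-f(u)\big).
\end{equation}
\emph{When $\eta=0$, the first equation of each such pair is deleted, together with the second unknown ($h$, or later $g$).}

Let $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\mathbb R)$. The system conserves
\[
\mathcal H=\tfrac12\la Au,u\ra+\tfrac\eta2\|h\|^2-\int\big(2u^4+\tfrac{2\nu}3u^3\big),\qquad
\mathcal P=\tfrac12\|u\|^2+\eta\la u,h\ra .
\]
We work with real data that lie in every $H^j$, but all constants will depend only on the $H^1\times L^2$ norm.

Such solutions continue as long as this norm stays bounded. For $\eta>0$ this follows from Duhamel's formula in $H^{j+1}\times H^j$. For $\eta=0$, local existence in $H^2$ is classical \cite{Kato}, and we use the modified energy
\begin{equation}\label{modenergy}
\|Au-f(u)\|^2+\tfrac13\int f'(u)u_t^2 .
\end{equation}
The two terms contribute $\pm\int f''(u)u_tu_{tt}^2$ to its derivative. These cancel, and the remainder is $O(1+\|u\|_{H^2}^2)$. Gronwall's inequality bounds the $H^2$ norm, and then all higher norms.

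In section \ref{energy} we embed $Q=Q_0$ in a smooth family of even solutions of
\begin{equation}\label{profile}
(A+\sigma-\eta\sigma^2)Q_\sigma=f(Q_\sigma).
\end{equation}
They give the solitary waves $u=Q_\sigma(t-\sigma z)$, $h=-\sigma u$.

\begin{theorem}\label{main}
For every $\nu\ge0$ there is $\eta_*\ge1/(24+2\nu)$ with the following property. Let $0\le\eta<\eta_*$. There are $\delta_0,C>0$ such that, if
$\delta=\|u(0)-Q\|_{H^1}+\|h(0)\|\le\delta_0$,
the solution of (\ref{system}) is global and can be written as
\begin{equation}\label{decomp}
u(z,t+y(z))=Q_{\sigma(z)}+v,\qquad h(z,t+y(z))=-\sigma(z)Q_{\sigma(z)}+g ,
\end{equation}
with $C^1$ functions $\sigma,y$, where:
\begin{enumerate}
\item[(i)] $\|v\|_{H^1}+\|g\|+|\sigma|\le C\delta$ for all $z\ge0$.
\item[(ii)] $\displaystyle\int_0^\infty\!\!\int\frac{v^2+v_t^2+g^2}{(1+t^2)^{2/3}}\,dt\,dz\le C\delta^2$.
\item[(iii)] As $z\to\infty$, $\sigma$ and $dy/dz$ tend to a common limit $\sigma_+$, and $u(z,\cdot+y(z))\to Q_{\sigma_+}$ locally uniformly and weakly in $H^1$.
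\item[(iv)] If $\eta=0$ and $b>-3-\nu+C\delta$, then $u(z)-Q_{\sigma_+}(\cdot-y(z))$ tends to zero in $L^2$ and $L^\infty$ on the half-line $t>bz$.
\end{enumerate}
\end{theorem}

For the purely cubic two-way equation the theorem covers all $\alpha^2<4/3$. The simulations in \cite{CS} used $\alpha=0.2$. In (iv), $-3-\nu$ is the largest group velocity of linear waves.

\section{Energy of a perturbation}\label{energy}

Let $L=A-V$ with $V=f'(Q)$, so that $LQ'=0$. Put $\phi(\omega)=e^{-|\omega|}$, so $\hat Q=\pi\phi$. In the frequency domain $L$ becomes
\[
\hat L=A(\omega)-K*,\qquad K=\big[6(1+|\omega|)+2\nu\big]\phi,\qquad \hat L(\omega\phi)=0 .
\]
A real even or odd function is described by a real function $G$ on $\omega>0$. There $\hat L$ acts as $L_\pm$, which is $A(\omega)$ minus the integral operator with kernel $K(\omega-\xi)\pm K(\omega+\xi)$. The plus sign corresponds to even functions. On the half-line we write
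\[
m_j=\int_0^\infty\omega^j\phi\,G\,d\omega,\qquad\text{and note that}\quad \int_0^\infty\omega^j\phi^2d\omega=\tfrac12,\ \tfrac14,\ \tfrac14\quad(j=0,1,2).
\]

For $\omega,\xi>0$,
\[
K(\omega-\xi)-K(\omega+\xi)\ge6\int_{|\omega-\xi|}^{\omega+\xi}re^{-r}dr\ge12\,\omega\xi\,\phi(\omega)\phi(\xi).
\]
Since $L_-(\omega\phi)=0$, symmetrization gives
\begin{align}
\la L_-G,G\ra&=\frac12\iint\big[K(\omega-\xi)-K(\omega+\xi)\big]\omega\xi\,\phi(\omega)\phi(\xi)
\Big(\frac{G(\omega)}{\omega\phi(\omega)}-\frac{G(\xi)}{\xi\phi(\xi)}\Big)^2\nonumber\\
&\ge3\|G\|^2-12m_1^2 .\label{odd}
\end{align}
The right side is three times the squared distance from $G$ to the line spanned by $\omega\phi$.

The kernel $K(\omega+\xi)$ has rank two, and
\[
\la L_+G,G\ra=\la L_-G,G\ra-(12+4\nu)m_0^2-24m_0m_1 .
\]
We have $\|G\|^2=2m_0^2+2(2m_1-m_0)^2+\|G^\perp\|^2$, where $G^\perp$ is the component orthogonal to $\phi$ and $\omega\phi$. Inserting (\ref{odd}) yields
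\begin{equation}\label{even}
\la L_+G,G\ra\ge12(m_1-2m_0)^2+3\|G^\perp\|^2-(48+4\nu)m_0^2 .
\end{equation}
Thus $L$ is coercive on the orthogonal complement of $Q$ and $Q'$. Moreover, $\la Lw,w\ra\ge-(24+2\nu)\la w,Q\ra^2/\|Q\|^2$ for all $w$.

It follows that $\la Lw,w\ra$ attains its minimum over even $w$ with $\la w,Q\ra=1$. The minimum is negative because $LQ=-16Q^3-2\nu Q^2$. A multiple $\Lambda$ of the minimizer solves $L\Lambda=-Q$, and the minimum equals $-1/\la\Lambda,Q\ra$. We define $\eta_*$ by
\begin{equation}\label{etastar}
\eta_*=\frac{\la\Lambda,Q\ra}{\|Q\|^2}\ge\frac1{24+2\nu},\qquad\text{so that}\quad
\la Lw,w\ra\ge-\frac{\la w,Q\ra^2}{\eta_*\|Q\|^2}.
\end{equation}
If $Lw=0$, then $\la w,Q\ra=-\la w,L\Lambda\ra=0$. Hence $\ker L$ is spanned by $Q'$.

The Hessian of $\mathcal H$ at its critical point $(Q,0)$ is $\la Lw,w\ra+\eta\|g\|^2$. Let $0\le\eta<\eta_*$, and impose
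\begin{equation}\label{constraints}
\la w+\eta g,Q\ra=\la w+\eta g,Q'\ra=0 .
\end{equation}
For $\eta>0$ the first constraint gives $\eta\|g\|^2\ge\la w,Q\ra^2/(\eta\|Q\|^2)$. By (\ref{odd})--(\ref{etastar}), the Hessian is strictly positive under (\ref{constraints}). It is a compact perturbation of a coercive form, so it is coercive in $H^1\times L^2$.

For large $M$, the conserved quantity $\mathcal H+M(\mathcal P-\mathcal P(Q,0))^2$ therefore has a nondegenerate local minimum at $(Q,0)$, modulo translations. As in \cite{GSS}, the solution stays within $C\delta$ of the translates of $(Q,0)$. In particular it is global.

We also need the decay of the nearby waves. Let $\la t\ra=(1+t^2)^{1/2}$ and $X_p^j=\{w:\la t\ra^pw\in H^j\}$. The function $|\omega|$ is locally in $H^{4/3}$, which is an algebra. Hence $A:X^{j+2}_{4/3}\to X^j_{4/3}$ is an isomorphism. So is $L$ on even functions, being an injective compact perturbation of $A$.

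The implicit function theorem now gives a smooth family $Q_\sigma\in X^6_{4/3}$ solving (\ref{profile}), with $\pp_\sigma Q_\sigma=\Lambda$ at $\sigma=0$. The symbol $\omega/(A+\sigma-\eta\sigma^2)$ belongs to $H^{7/3}$ and $f(Q_\sigma)\in X^6_{8/3}$, so $Q_\sigma'\in X^2_{7/3}$. With $\zeta=\la t\ra^{-2/3}$ we obtain, uniformly for small $\sigma$,
\begin{equation}\label{decay}
|Q_\sigma|+\la t\ra|Q_\sigma'|+|Q_\sigma''|\le C\zeta^2,\qquad \|\la t\ra^{7/3}Q_\sigma'\|\le C .
\end{equation}

\section{Absence of internal modes}\label{modes}

A persistent oscillation of the pulse would correspond to a nonzero solution of
\begin{equation}\label{eig}
g'=i\lambda w,\qquad (Lw)'=i\lambda(w+\eta g),\qquad \lambda\in\mathbb R\setminus\{0\}.
\end{equation}

\begin{lemma}\label{noeig}
For all $\eta,\nu\ge0$, the only solution of (\ref{eig}) in $H^3\times H^1$ is zero.
\end{lemma}

\begin{proof}
For $\eta=0$ define $g=Lw$, so that both equations hold in all cases. Bootstrapping shows that $w$ and $g$ lie in every $H^j$. With $p(\omega)=\omega A(\omega)$, the function $F=\hat g$ solves
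\begin{equation}\label{eigF}
UF=\Phi:=K*(\omega F),\qquad U=p(\omega)-\lambda-\eta\lambda^2/\omega .
\end{equation}
This equation is real, so we may take $F$ real.

Since $K''$ is an exponentially decaying measure, $\Phi\in H^2$ with every polynomial weight. The zeros of $U$ are nonzero, and they are simple because $U'=p'+\eta\lambda^2/\omega^2>0$. As $F\in L^2$, $\Phi$ vanishes at these zeros. Near $\omega=0$ the function $1/U$ is Lipschitz. Hardy's inequality then gives $F\in H^1$ with every polynomial weight. If $\eta>0$, also $F=O(\omega)$ at the origin.

\emph{The identity.} Let $a(\omega)=|\omega|+\frac12$. Multiply (\ref{eigF}) by $2aF'+a'F$ and integrate by parts on both sides. We find
\begin{equation}\label{identity}
\mathcal B(F)+\eta\lambda^2\int\frac{aF^2}{\omega^2}=0,\qquad
\mathcal B(F)=\int ap'F^2-\iint J(\omega,\xi)F(\omega)F(\xi),
\end{equation}
with the symmetric kernel
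\[
J=K'(\omega-\xi)\big[\xi a(\omega)-\omega a(\xi)\big]+\tfrac12K(\omega-\xi)\big[\xi a'(\omega)+\omega a'(\xi)\big].
\]
The same integration by parts shows that $\mathcal B(F)=-\la2aF'+a'F,\hat L(\omega F)\ra$ for general $F$.

We chose $a$ so that $2a\phi'+a'\phi=-2\omega\phi$. Since $\hat L$ is symmetric and annihilates $\omega\phi$, the bilinear form of $\mathcal B$ vanishes when one argument is $\phi$. That is,
\begin{equation}\label{null}
\int J(\omega,\xi)\phi(\xi)\,d\xi=ap'\phi .
\end{equation}
We claim that $\mathcal B\ge0$, with equality only for multiples of $\phi$.

For $\omega,\xi>0$ put $d=|\omega-\xi|$, $r=\omega+\xi$ and $J_\pm=J(\omega,\pm\xi)$. Direct substitution gives
\[
J_+=\big[3d^2+3(1+d)r+\nu(d+r)\big]e^{-d},\qquad
J_-=\big[3r(4\omega\xi-1)+4\nu\omega\xi\big]e^{-r}.
\]
Since $J(-\omega,-\xi)=J(\omega,\xi)$, the form $\mathcal B$ splits into an even and an odd part. On the half-line these are twice
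\[
\mathcal B_\pm(G)=\int_0^\infty ap'G^2-\iint(J_+\pm J_-)G(\omega)G(\xi).
\]

\emph{The even part.} Using $e^{-d}\ge e^{-r}$ and $(1+d)e^{-d}\ge(1+r)e^{-r}$, we get
\[
J_++J_-\ge3(d^2+r^2+4r\omega\xi)e^{-r}=6(\omega^2+\xi^2+2\omega^2\xi+2\omega\xi^2)e^{-r}.
\]
Write $G=\phi\theta$. By (\ref{null}) and symmetry,
\begin{align}
\mathcal B_+(G)&=\tfrac12\iint(J_++J_-)e^{-r}\big(\theta(\omega)-\theta(\xi)\big)^2\nonumber\\
&\ge\iint(6\omega^2+12\omega^2\xi)e^{-2r}\big(\theta(\omega)-\theta(\xi)\big)^2 .\label{Bplus}
\end{align}
Thus $\mathcal B_+\ge0$, with equality only for constant $\theta$.

\emph{The odd part.} Let $\theta_j$ be the mean of $\theta$ with weight $\omega^j\phi^2$, so that $(m_0,m_1,m_2)=(\theta_0/2,\theta_1/4,\theta_2/4)$. Jensen's inequality in (\ref{Bplus}) gives
\[
\mathcal B_+(G)\ge\tfrac34(\theta_2-\theta_0)^2+\tfrac34(\theta_2-\theta_1)^2,
\]
with strict inequality unless $\theta$ is constant. The kernel $J_-$ has finite rank, and
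\[
\mathcal B_-(G)-\mathcal B_+(G)=48m_1m_2-12m_0m_1+8\nu m_1^2\ge3\theta_1\theta_2-\tfrac32\theta_0\theta_1 .
\]
Adding the last two bounds, we obtain
\[
\mathcal B_-(G)\ge\tfrac34(\theta_0-\theta_1-\theta_2)^2+\tfrac34\theta_2^2 .
\]
If $\mathcal B_-(G)=0$, then $\theta$ is constant and $\theta_2=0$, so $G=0$. This proves the claim.

By (\ref{identity}), $F$ is a multiple of $\phi$. Then $\hat L(\omega F)=0$, and (\ref{eigF}) reduces to $(\lambda+\eta\lambda^2/\omega)F=0$. Hence $F=0$, and so $w=0$.
\end{proof}

\section{Radiation in the linear problem}\label{linear}

For $R\ge1$ let $\zeta_R(t)=\zeta(t/R)$ and $\psi_R(t)=\int_0^t\zeta_R^2$. Note that $|\psi_R|\le\min(|t|,CR)$. We first show that
\begin{equation}\label{comm}
-2\,\mathrm{Re}\la\pp_tAw,\psi_Rw\ra\ge3\|\zeta_Rw'\|^2+(3+\nu-C/R)\|\zeta_Rw\|^2 .
\end{equation}
Estimates of this kind for $|D|$ go back to \cite{KM}.

It suffices to consider real $w$. The term $D^2$ contributes $3\int\psi_R'w'^2-\int\psi_R'''w^2$, and the constant term contributes $(3+\nu)\int\psi_R'w^2$. To treat $|D|$, let $q=1/[\pi(t^2+\epsilon^2)]$ and
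\[
Tw=\int q(t-\tau)\big(w(t)-w(\tau)\big)d\tau=\epsilon^{-1}(1-e^{-\epsilon|D|})w .
\]
Symmetrization gives
\[
-2\la\pp_tTw,\psi_Rw\ra=\int w^2\,T\psi_R'-\frac12\iint q'(t-\tau)\big(\psi_R(t)-\psi_R(\tau)\big)\big(w(t)-w(\tau)\big)^2 .
\]
The last term, with its sign, is nonnegative. Letting $\epsilon\to0$ leaves the lower bound $\int w^2|D|\zeta_R^2$. Since $|D|\zeta^2=O(\la t\ra^{-2})$, scaling gives $\big||D|\zeta_R^2\big|\le C\zeta_R^2/R$. This proves (\ref{comm}). The bound is unchanged if $\psi_R$ is translated or a constant is added to it.

Define the local norm and the norm of a source by
\[
\|(w,g)\|_{\rm loc}^2=\|\zeta w\|^2+\|\zeta w'\|^2+\|\zeta g\|^2,\qquad
\|(r_1,r_2)\|_*^2=\|\zeta^{-1}r_1\|^2+\|\zeta^{-1}r_2\|_{H^{-1}}^2 .
\]

\begin{lemma}\label{resolvent}
Let $0\le\eta<\eta_*$. Suppose that $\lambda\in\mathbb R$, $\mu\in\mathbb C$ and $(w,g)\in H^3\times H^1$ satisfy
\begin{equation}\label{forced}
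g'-i\lambda w=r_1+\mu Q',\qquad (Lw)'-i\lambda(w+\eta g)=r_2+\mu Q' .
\end{equation}
Then, with $C$ independent of $\lambda$ and $\mu$,
\[
\|(w,g)\|_{\rm loc}\le C\big(\|(r_1,r_2)\|_*+|\la w+\eta g,Q\ra|+|\la w+\eta g,Q'\ra|\big).
\]
\end{lemma}

\begin{proof}
Subtracting a multiple of $Q'$ from $w$ changes only $\mu$ in (\ref{forced}). We may therefore assume $\la w+\eta g,Q'\ra=0$. Pairing the second equation with $Q'$ then gives
\begin{equation}\label{mu}
\mu\|Q'\|^2=-\la w,LQ''\ra-\la r_2,Q'\ra .
\end{equation}
Put $k_1=r_1+\mu Q'$ and $k_2=r_2+\mu Q'+(Vw)'$, so that
\begin{equation}\label{free}
g'-i\lambda w=k_1,\qquad (Aw)'-i\lambda(w+\eta g)=k_2 .
\end{equation}
Pair these equations with $\eta\psi_Rg$ and $\psi_Rw$, for one fixed large $R$, add, and take real parts. The terms containing $\lambda$ drop out, and (\ref{comm}) gives
\begin{equation}\label{freebound}
\|(w,g)\|_{\rm loc}\le C\|(k_1,k_2)\|_* .
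\end{equation}

We now use Agmon's compactness argument \cite{Agmon}. If the lemma fails, there are solutions with $\|(w_n,g_n)\|_{\rm loc}=1$ for which the right side of the asserted bound tends to zero. Pass to a weak limit $(w,g)$, which satisfies (\ref{constraints}). By (\ref{mu}), $\mu_n$ converges to some $\mu$. By Rellich's theorem and $V/\zeta^2\to0$, the sources $(k_{1,n},k_{2,n})$ converge in $\|\cdot\|_*$ to
\[
(k_1,k_2)=(\mu Q',\ \mu Q'+(Vw)').
\]
If $w$ were zero, then $\mu=0$ and this limit would vanish, contradicting (\ref{freebound}). So $w\neq0$. If $|\lambda_n|\to\infty$ along a subsequence, dividing (\ref{free}) by $\lambda_n$ would give $w=0$. We may thus assume $\lambda_n\to\lambda\in\mathbb R$.

Next we show that $(w,g)\in H^3\times H^1$. In the frequency domain (\ref{free}) has the form $(\omega S(\omega)-\lambda_n)W_n=Y_n$, where $W_n=(\hat w_n,\hat g_n)$ and $Y_n$ is a constant linear combination of the $\hat k_{j,n}$. Here
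\[
S=A\quad(\eta=0),\qquad S=\begin{pmatrix}0&1\\A/\eta&-1/\eta\end{pmatrix}\quad(\eta>0).
\]
The matrix has the distinct eigenvalues $(-1\pm\sqrt{1+4\eta A})/(2\eta)$, and its eigenprojections are locally Lipschitz. For each eigenvalue $S_j$, the function $\omega S_j(\omega)$ is monotone with derivative bounded away from zero.

Consider one component, $(\omega S_j-\lambda_n)W_{j,n}=Y_{j,n}$. The $Y_{j,n}$ converge locally in $C^{1/6}$, because $H^{2/3}\subset C^{1/6}$. Since $W_{j,n}\in L^2$, the function $Y_{j,n}$ vanishes at the root $\omega_n$ of $\omega S_j=\lambda_n$. Hence $|W_{j,n}|\le C|\omega-\omega_n|^{-5/6}$ locally, uniformly in $n$. It follows that $W_{j,n}\to Y_j/(\omega S_j-\lambda)$ in $L^1_{\rm loc}$, and that $Y_j$ vanishes at the limiting root.

The limiting sources have better decay. Since $V,V'=O(\la t\ra^{-2})$, we have $\la t\ra^{4/3}k_j\in L^2$. Thus $Y_j$ is locally in $C^{5/6}$, and $\hat w,\hat g\in L^2_{\rm loc}$. For large $|\omega|$, solving (\ref{free}) gives $|\omega|^3|\hat w|+|\omega||\hat g|\le C(|\hat k_1|+|\hat k_2|)$. So $(w,g)\in H^3\times H^1$, and it solves (\ref{forced}) with $r_1=r_2=0$.

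If $\lambda\neq0$, then $(w+\mu Q'/(i\lambda),g)$ solves (\ref{eig}). Lemma \ref{noeig} shows that $g=0$ and that $w$ is a multiple of $Q'$. If $\lambda=0$, then $g=\mu Q$ and $w+\mu\Lambda$ is a multiple of $Q'$. The first condition in (\ref{constraints}) becomes $\mu(\eta-\eta_*)\|Q\|^2=0$, so $\mu=0$. In both cases the second condition in (\ref{constraints}) gives $w=0$, a contradiction.
\end{proof}

\section{Relaxation to a solitary wave}\label{relax}

We now prove Theorem \ref{main}. The symbol $\lesssim$ hides constants independent of $R$ and $\delta$. We take $R$ large and then $\delta$ small, with $R\delta\le1$. A dot denotes $d/dz$.

\subsection{Evolution of the parameters}

By orbital stability and the implicit function theorem, we can choose $\sigma,y$ in (\ref{decomp}) so that
\begin{equation}\label{orth}
\la v+\eta g,Q_\sigma\ra=\eta\sigma\la v,Q_\sigma\ra,\qquad \la v+\eta g,Q_\sigma'\ra=0 .
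\end{equation}
The Jacobian at $(Q,0)$ is diagonal, with entries $\pm(\eta_*-\eta)\|Q\|^2$ and $\pm\|Q'\|^2$. This proves (i).

Put $\gamma=\dot y-\sigma$, $P_\sigma=(1-\eta\sigma)Q_\sigma$, $V_\sigma=f'(Q_\sigma)$, $L_\sigma=A-V_\sigma$ and $N=(24Q_\sigma+2\nu)v^2+8v^3$. Then
\begin{align}
v_z&=g'+\gamma Q_\sigma'+\dot yv'-\dot\sigma\,\pp_\sigma Q_\sigma,\label{eqv}\\
(v+\eta g)_z&=(L_\sigma v-N)'+\gamma P_\sigma'+\dot y(v+\eta g)'-\dot\sigma\,\pp_\sigma P_\sigma .\label{eqg}
\end{align}
Differentiate (\ref{orth}) and use $L_\sigma Q_\sigma'=-\sigma P_\sigma'$. This gives
\begin{align}
\big((\eta_*-\eta)\|Q\|^2+O(\delta)\big)\dot\sigma&=\la N,Q_\sigma'\ra+\eta\sigma\gamma\la v,Q_\sigma'\ra,\label{mod1}\\
\big(\|Q'\|^2+O(\delta)\big)\gamma&=\la L_\sigma v-N,Q_\sigma''\ra+\la v+\eta g,\ \sigma Q_\sigma''-\dot\sigma\,\pp_\sigma Q_\sigma'\ra .\label{mod2}
\end{align}
Define $\ell=\|(v,g)\|_{\rm loc}$ and $n_R^2=\|\zeta_Rv\|^2+\|\zeta_Rv'\|^2+\|\zeta_Rg\|^2$. Then $\ell\le n_R\lesssim\delta$, and (\ref{decay}) yields
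\begin{equation}\label{modbounds}
|\gamma|\lesssim\ell,\qquad |\dot\sigma|\lesssim\ell^2,\qquad|\dot y|\lesssim\delta .
\end{equation}

\subsection{The large scale}

Let $I=\int\psi_R(v^2+2\eta vg)$, so that $|I|\lesssim R\delta^2$. From (\ref{eqv}) and (\ref{eqg}),
\begin{align}
\dot I={}&2\la\pp_tAv,\psi_Rv\ra-\eta\|\zeta_Rg\|^2+\int(V_\sigma\psi_R'-V_\sigma'\psi_R)v^2-\dot y\int\psi_R'(v^2+2\eta vg)\nonumber\\
&+\int\Big[\big(32Q_\sigma+\tfrac{8\nu}3\big)\psi_R'v^3-16Q_\sigma'\psi_Rv^3+12\psi_R'v^4\Big]\nonumber\\
&+2\la\gamma P_\sigma'-\dot\sigma\,\pp_\sigma P_\sigma,\psi_Rv\ra+2\eta\la\gamma Q_\sigma'-\dot\sigma\,\pp_\sigma Q_\sigma,\psi_Rg\ra .\label{virial}
\end{align}
By (\ref{comm}), the first two terms are at most $-cn_R^2$, with $c>0$ independent of large $R$. The potential term and the terms containing $\gamma$ are $O(\ell^2)$, by (\ref{decay}) and $|\psi_R|\le|t|$. The terms containing $\dot\sigma$ are $O(R\delta\ell^2)$. All the others are $O(\delta n_R^2)$. Hence, for every $Z>0$,
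\begin{equation}\label{first}
\int_0^Zn_R^2\,dz\lesssim R\delta^2+\int_0^Z\ell^2\,dz .
\end{equation}

\subsection{The neighborhood of the pulse}

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $\chi_R=\chi(t/R)$ and $(\tilde v,\tilde g)=\chi_R(v,g)$. Define $r_1,r_2$ by
\begin{equation}\label{localized}
\tilde v_z=\tilde g'+\gamma Q'-r_1,\qquad(\tilde v+\eta\tilde g)_z=(L\tilde v)'+\gamma Q'-r_2 .
\end{equation}
We claim that
\begin{equation}\label{errors}
\|(r_1,r_2)\|_*+|\la\tilde v+\eta\tilde g,Q\ra|+|\la\tilde v+\eta\tilde g,Q'\ra|\lesssim(R^{-1/3}+R^{2/3}\delta)\,n_R .
\end{equation}
We use $\zeta^{-1}\le R^{2/3}\zeta_R^{-1}$ throughout. There are four kinds of terms.

\emph{Local commutators.} These are $\chi_R'g$, $\chi_R'v$, $\chi_R'Vv$ and $[\pp_t^3,\chi_R]v=3(\chi_R'v')'+\chi_R'''v$. Each contributes $O(R^{-1/3}n_R)$.

\emph{The nonlocal commutator.} For $R=1$ we have
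\[
\|\zeta^{-1}[\pp_t|D|,\chi]w\|\lesssim\|\zeta w\|+\|\zeta w'\| .
\]
To see this, split $w$ smoothly into a part supported in $|t|\le4$ and a part supported in $|t|\ge3$. The commutator maps $H^1$ to $L^2$, because $\big|\omega|\omega|-\xi|\xi|\big|\le|\omega-\xi|(|\omega|+|\xi|)$. Off the diagonal, the kernel of $\pp_t|D|$ is $2/[\pi(t-\tau)^3]$. So the image of the first part is $O(|t|^{-3}\|\chi w\|)$ for $|t|\ge5$. The image of the second part is supported in $[-2,2]$ and is bounded by $C\int\la\tau\ra^{-3}|w|$. This proves the estimate. Scaling gives $\|\zeta_R^{-1}[\pp_t|D|,\chi_R]v\|\lesssim n_R/R$, which contributes $O(R^{-1/3}n_R)$.

\emph{Terms with a small coefficient.} The term $\dot y\chi_Rv'$ in $r_1$ contributes $O(R^{2/3}\delta n_R)$. In $r_2$, these terms have the form $\chi_R\rho'=(\chi_R\rho)'-\chi_R'\rho$, where $\rho$ is $N$, $(V_\sigma-V)v$ or $\dot y(v+\eta g)$. Since $|\rho|\lesssim\delta(|v|+|g|)$, they obey the same bound.

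\emph{Changes of the profile.} The functions $\chi_RQ_\sigma-Q$, $\chi_RQ-Q_\sigma$, $\chi_RP_\sigma-Q$, and their analogues with $Q',Q_\sigma',P_\sigma'$, have norm $O(R^{-2/3}+\delta)$ in $X^0_{2/3}$. By (\ref{orth}) and (\ref{modbounds}), the remaining terms with $\gamma$, those with $\dot\sigma$, and the two inner products in (\ref{errors}) are $O((R^{-2/3}+\delta)\ell)$. This proves (\ref{errors}).

For $Z>2$, multiply $(\tilde v,\tilde g)$ by a smooth function of $z$ that has bounded derivative, equals $1$ on $[1,Z-1]$, and is supported in $[0,Z]$. This adds to (\ref{localized}) a source of size $O(R^{2/3}\delta)$ on two unit intervals. After a Fourier transform in $z$, the equations take the form (\ref{forced}). We apply Lemma \ref{resolvent} for each $\lambda$ and use Plancherel's theorem. Since $\ell\lesssim\|(\tilde v,\tilde g)\|_{\rm loc}+R^{-2/3}n_R$, and $\ell\lesssim\delta$ on the two end intervals, we get
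\begin{equation}\label{second}
\int_0^Z\ell^2\,dz\lesssim R^{4/3}\delta^2+(R^{-1/3}+R^{2/3}\delta)^2\int_0^Zn_R^2\,dz .
\end{equation}
Insert (\ref{first}) into (\ref{second}). Fixing $R$ large and then $\delta_0$ small, we absorb the integral on the right. Letting $Z\to\infty$ proves (ii).

\subsection{Convergence}

By (ii) and (\ref{modbounds}), $\dot\sigma$ is integrable, so $\sigma\to\sigma_+$. The pairing of $v$ or $g$ with a test function is square integrable in $z$ by (ii), and Lipschitz in $z$ by (\ref{eqv}) and (\ref{eqg}). It therefore tends to zero. With (i), this gives $(v,g)\rightharpoonup0$ in $H^1\times L^2$, and so $v\to0$ locally uniformly. Equations (\ref{mod1}) and (\ref{mod2}) now show that $\gamma\to0$. This proves (iii).

Finally let $\eta=0$, and choose $b'$ with $-3-\nu+C\delta<b'<b$. For $Z>0$ let $X(z)=bZ+b'(z-Z)$, and set
\[
I_Z(z)=\int\Psi\big(t+y(z)-X(z)\big)v^2\,dt,\qquad\Psi=\psi_R-\psi_R(-\infty)>0,
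\]
for a new scale $R$. Repeat the computation (\ref{virial}), estimating the localized terms with $\Psi\lesssim R$. The contributions of $\dot y$ cancel, and
\[
\dot I_Z\le-(3+\nu+b'-C/R-C\delta)\int\Psi'v^2+C_R\,\ell^2 .
\]
For large $R$ the first term is nonpositive. Hence $I_Z(Z)\le I_Z(z_0)+C_R\int_{z_0}^\infty\ell^2$ whenever $Z>z_0$.

For fixed $z_0$ we have $X(z_0)\to\infty$ as $Z\to\infty$, so $I_Z(z_0)\to0$. Letting $z_0\to\infty$ shows that $I_Z(Z)\to0$. This is the $L^2$ statement in (iv). The $L^\infty$ statement follows by interpolation with (i). Theorem \ref{main} is proved.

\section{Modulated pulses}\label{modulated}

Let $\nu=0$ and $\tilde Q=Q\cos\omega_0t$. The susceptibility assigned to this pulse in \cite{CS} amounts to replacing $A$ in (\ref{system}) by $\tilde A=8\mathcal F(\tilde Q^3)/\mathcal F(\tilde Q)$, where $\mathcal F$ is the Fourier transform. With $\rho=A\phi$,
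\begin{equation}\label{modsymbol}
\tilde A(\omega)=\frac{3\rho(\omega-\omega_0)+3\rho(\omega+\omega_0)+\rho(\omega-3\omega_0)+\rho(\omega+3\omega_0)}{4\big[\phi(\omega-\omega_0)+\phi(\omega+\omega_0)\big]}.
\end{equation}
This symbol is positive, and it equals $c\omega^2+O(1+|\omega|)$ for some $c>0$. The continuation argument of section \ref{model} applies, with $c/3$ in place of $1/3$ in (\ref{modenergy}).

\begin{theorem}\label{mod}
If $\omega_0>0$ is sufficiently small or sufficiently large, then $\tilde Q$ is orbitally stable, in $H^1$ for $\eta=0$ and in $H^1\times L^2$ for sufficiently small $\eta>0$.
\end{theorem}

\begin{proof}
By the argument of section \ref{energy}, it is enough to show that $\tilde L=\tilde A-24\tilde Q^2$ is strictly positive on the orthogonal complement of $\tilde Q$ and $\tilde Q'$.

For odd real $w$, write $\hat w=i\theta\mathcal F(\tilde Q)$ with $\theta$ odd and real. The definition of $\tilde A$ and symmetry give
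\[
\la\tilde Lw,w\ra=\frac1{4\pi^3}\int_{\omega_1+\dots+\omega_4=0}\Big(\sum_{j=1}^4\theta(\omega_j)\Big)^2\prod_{j=1}^4\mathcal F(\tilde Q)(\omega_j)\,d\omega_1d\omega_2d\omega_3 .
\]
Since $\mathcal F(\tilde Q)>0$, this is nonnegative. It vanishes only if $\theta$ is linear, that is, if $w$ is a multiple of $\tilde Q'$. This settles the odd case for every $\omega_0$.

As $\omega_0\to0$, $\tilde A/A\to1$ uniformly and $\tilde Q\to Q$ in $L^2\cap L^\infty$. The even case for small $\omega_0$ thus follows from (\ref{even}).

For large $\omega_0$, suppose instead that along a sequence $\omega_0\to\infty$ there are even real $w\perp\tilde Q$ with
\[
1=\la\tilde Aw,w\ra\le24\int\tilde Q^2w^2 .
\]
Write $w=\mathrm{Re}(e^{i\omega_0t}W)$, where $\hat W(\xi)=2\hat w(\omega_0+\xi)$ for $\xi>-\omega_0$ and $\hat W(\xi)=0$ otherwise. By (\ref{modsymbol}), $\tilde A(\omega_0+\xi)\ge\frac38A(\xi)$ for $\xi>-\omega_0$, and $\tilde A(\omega_0+\xi)\to\frac34A(\xi)$ locally uniformly. So $W$ is bounded in $H^1$, and a subsequence converges weakly to $W_1+iW_2$, with $W_1$ even and $W_2$ odd.

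Rellich's theorem, the Riemann--Lebesgue lemma and lower semicontinuity give $\la W_1,Q\ra=0$ and
\[
\tfrac38\big(\la AW_1,W_1\ra+\la AW_2,W_2\ra\big)\le1\le\int Q^2(9W_1^2+3W_2^2).
\]
Hence $(W_1,W_2)\neq0$ and
\[
\la LW_1,W_1\ra+\la LW_2,W_2\ra+16\int Q^2W_2^2\le0 .
\]
This contradicts (\ref{odd}) and (\ref{even}).
\end{proof}

\section{Conclusion}\label{summary}

We proved that the Lorentzian pulse of \cite{CS} is asymptotically stable in the one-way equation. We also proved this for the full two-way equation with reversed polarization, for all $\alpha^2<4/3$ in the purely cubic case. Both results extend to media with a quadratic term of the same sign as the pulse. The perturbations need only be small in the energy norm, and the nonlocal dispersion is not assumed to be weak compared with the local one. The decisive fact is the positivity of the form $\mathcal B$, which excludes internal modes for all $\eta,\nu\ge0$.

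Some questions remain open. For modulated pulses we obtained only orbital stability, and the ranges of $\omega_0$ are not explicit. In particular, we have not shown that they contain the value simulated in \cite{CS}. Solitary waves far from the Lorentzian are not covered. Finally, the susceptibilities here are the idealized real ones of \cite{CS}, and they do not account for causality or absorption.

\end{document}
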